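\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title{Non-existence of breathers of any size for nonlinear Schr\"odinger equations with localized potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the nonlinear Schr\"odinger equation in dimension $d\ge2$ has no exponentially localized breather that is odd across a hyperplane, provided the power is at most energy-critical and is not an odd integer. On a half-space with a Robin condition, breathers are excluded without any symmetry for powers up to and including the cubic one. The potential may be trapping and may have bound states, the nonlinearity may have either sign, and the amplitude and the period are arbitrary.
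\end{abstract}

\section{Introduction}
This paper concerns the equation
\begin{equation}\label{nls}
i\partial_tu+\Delta_Vu+\lambda|u|^{p-1}u=0,\qquad \Delta_V=\Delta-V,\qquad \lambda=\pm1,
\end{equation}
for $u:\R\times\R^d\to\C$. Throughout, $d\ge2$ and $1<p<\infty$, with $p\le1+\frac4{d-2}$ if $d\ge3$. The basic question about its long time behavior is which solutions fail to disperse.

We begin with the situation in which no such solution is expected. Cheng, Li, Zhao \cite{CLZ} proved scattering of radial solutions in the defocusing energy-critical case when $d\ge7$ and $V\ge0$ is radial and repulsive. Hong \cite{H} treated the cubic equation in $\R^3$ and asked whether repulsivity is necessary. In such works a virial identity is used to exclude a global solution that stays localized, and this is where repulsivity is essential. See Lafontaine, Shakarov \cite{LS} for a recent discussion.

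When $-\Delta_V$ has eigenvalues, or when $\lambda=1$, there may be standing waves $e^{-iEt}Q(x)$. The soliton resolution conjecture predicts that they are the only obstruction to scattering, see \cite{So,T}. For radial solutions of defocusing intercritical equations with $d\ge5$, Tao \cite{T} reduced the conjecture to the statement that every solution with precompact orbit is a standing wave. The simplest possible counterexample to this statement is a \emph{breather}: a localized solution that is periodic up to a phase and is not a standing wave. Breathers exist for the integrable cubic equation on the line \cite{SY}.

The known obstructions to breathers are mainly of three kinds. The first is perturbative. Sigal \cite{Si} and Soffer, Weinstein \cite{SW} showed that small oscillations radiate, assuming a Fermi golden rule; see the survey \cite{CM}. For wave equations on the line, \cite{BMW,De} treat perturbations of the sine-Gordon equation, and \cite{KMM,GGSZ} treat small solutions. The second kind comes from virial identities, which exclude certain ranges of the parameters; see Pyke, Sigal \cite{PS} for wave equations and Alejo, Corcho \cite{AC} for Schr\"odinger equations. The third applies to nonlinearities concentrated at points, see Komech, Komech \cite{KK}.

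We give an obstruction of another kind. It is located at spatial infinity, so the size of the solution and the shape of the potential play no role.

\medskip
\noindent{\bf Localized Potential Hypothesis}\\
$V$ is real-valued and $e^{N|x|}V\in L^\infty$ for every $N$.

\begin{remark}
Gaussians and all bounded potentials of compact support are allowed. There is no condition on the sign of $V$ or of $x\cdot\nabla V$, and none on the spectrum of $-\Delta_V$.
\end{remark}

A \emph{localized periodic solution} is a distributional solution of \eqref{nls} such that
\begin{equation}\label{per}
u(t+T,x)=e^{i\alpha}u(t,x),\qquad |u(t,x)|\le Ce^{-c|x|},
\end{equation}
for some $T,c>0$ and $\alpha\in\R$. It has a Fourier series
\[
u=\sum_{E\in\Sigma}e^{-iEt}u_E(x),\qquad \Sigma=\{E\in\R:e^{-iET}=e^{i\alpha}\}.
\]
We call $u$ a \emph{breather} if at least two of the harmonics $u_E$ are nonzero.

In Section 2 we show that if $u\ne0$, one harmonic $Q=u_{-\kappa^2}$, $\kappa>0$, decays more slowly than all the others. Up to a constant factor it behaves like $r^{-(d-1)/2}e^{-\kappa r}a(\omega)$ at $x=r\omega$, where the \emph{far field pattern}
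\[
a(\omega)=\int e^{\kappa\omega\cdot x}(-\Delta+\kappa^2)Q\,dx,\qquad\omega\in S^{d-1},
\]
is real analytic and not identically zero. We say that $a$ \emph{vanishes on a hypersurface} if its zero set contains a nonempty real analytic submanifold of $S^{d-1}$ of codimension one. For $d=2$ this means that $a$ has a zero.

\begin{theorem}\label{th1}
Let $V$ satisfy the Localized Potential Hypothesis, let $\lambda=\pm1$, and assume that $p$ is not an odd integer. Then the far field pattern of a breather does not vanish on a hypersurface. In particular:

{\rm(i)} no breather is odd with respect to a hyperplane;

{\rm(ii)} if $O$ is an orthogonal matrix, no breather satisfies both $u(-t,x)=\overline{u(t,x)}$ and $u(t,Ox)=-u(t,x)$.
\end{theorem}

Part (i) says that there are no breathers on the half-space $\Omega=\{x_1>0\}$ with the Dirichlet condition. The Robin condition allows us to include the Gross--Pitaevskii equation, $p=3$. In this setting we require that every $u_E$ belong to $H^2(\Omega)$ and satisfy the boundary condition.

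\begin{theorem}\label{th2}
Let $V$ satisfy the Localized Potential Hypothesis, and let $\lambda=\pm1$, $p\le3$, $\gamma>0$. Then every localized periodic solution of \eqref{nls} on $\Omega$ with $\partial_1u=\gamma u$ on $\partial\Omega$ has the form $e^{-iEt}Q(x)$.
\end{theorem}

The method also applies to the linearized equation. Put $f(z)=-\lambda|z|^{p-1}z$.

\begin{theorem}\label{th3}
Let $V,\lambda,p$ be as in Theorem \ref{th1}. Let $e^{i\kappa^2t}Q\neq0$ be a localized standing wave whose far field pattern vanishes on a hypersurface. Then the linearization at $Q$ has no eigenvalue in the interior of its essential spectrum. That is, for $\nu>\kappa^2$ the system
\begin{align*}
(\Delta_V-\kappa^2+\nu)w&=f_z(Q)w+f_{\bar z}(Q)\bar P,\\
(\Delta_V-\kappa^2-\nu)P&=f_z(Q)P+f_{\bar z}(Q)\bar w
\end{align*}
has no nonzero solution in $L^2\times L^2$.
\end{theorem}

\begin{remark}
Theorem \ref{th1} includes the energy-critical power for every $d\ge5$, and hence the powers considered in \cite{CLZ}. To our knowledge it is new even for the focusing equation with $V=0$. Embedded eigenvalues were recently excluded by Kim \cite{Kim} for the positive ground state of that equation. Theorem \ref{th3} concerns states with nodes, in an arbitrary localized potential.
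\end{remark}

\begin{remark}
When $e^{i\alpha}\ne1$, the exponential decay in \eqref{per} follows from a mild algebraic decay, see Lemma \ref{auto}.
\end{remark}

\begin{remark}
We do not prove soliton resolution. We prove the rigidity statement behind it for periodic solutions in the classes above. Quasi-periodic solutions are not covered, and neither are radial breathers on $\R^d$.
\end{remark}

The main difficulty is that nothing is known about $u$ in the region where it is large. Radiation produced in one place could be cancelled by radiation produced in another, and so the usual Fermi coefficients cannot be evaluated. We avoid that region altogether. Let $Q$ and $P$ be the two most slowly decaying harmonics, with frequencies $-\kappa^2>-\kappa_1^2$. They force the harmonic of frequency $E=\kappa_1^2-2\kappa^2$ through the source $f_{\bar z}(Q)\bar P$, which decays at the rate $b=(p-1)\kappa+\kappa_1$. Since $E>-\kappa^2$, this harmonic carries no free wave at infinity, whatever the sign of $E$. Therefore the Fourier transform of its source vanishes on the complex sphere $\zeta\cdot\zeta=E$ as far as $|\mathrm{Im}\,\zeta|<b$.

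By superposing exponentials with $|\mathrm{Im}\,\zeta|$ close to $b$, we build a test function that sees the source only in a ball of radius $\sqrt R$ at distance $R$ from the origin. We center this ball on the nodal set of $Q$. There the source resembles $|x_1|^{p-1}x_1e^{-bx_2}$. Its singularity produces a contribution of polynomial size in $R$, and the rest of space contributes $O(R^{-\infty})$.

Several ingredients are borrowed. The principle that decay rates are determined by thresholds is that of Froese, Herbst \cite{FH}. Lemma \ref{div} is the classical division argument of Malgrange and H\"ormander \cite{Ho}. Testing a singular source against complex exponentials is the idea behind corner scattering \cite{BPS}, and our test function resembles those used to prove local non-solvability \cite{Ho}. Looking above the top of the spectrum is reminiscent of the use of Titchmarsh's theorem in \cite{KK}.

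The plan is the following. Section 2 describes the decay of the harmonics. Section 3 contains the far field expansion, the test functions, and two one-dimensional computations. The theorems are proved in Section 4.

\medskip
\noindent{\bf Notation and Preliminaries.}
For a function $w$ on $\R^d$ or on $(0,T)\times\R^d$, we define its rates of decay by
\[
\rho_q(w)=\sup\{\beta:e^{\beta|x|}w\in L^q\},\qquad\rho=\rho_2.
\]
By H\"older's inequality, $\rho_q\ge\rho_{q'}$ for $q\le q'$. By elliptic regularity and Sobolev embedding, $\rho_p(w)\ge\min(\rho(w),\rho(\Delta w))$ for functions on $\R^d$. We write $\hat g(\zeta)=\int e^{-i\zeta\cdot x}g\,dx$ and
\[
\Gamma_E=\{\zeta\in\C^d:\zeta\cdot\zeta=E\},\qquad T_b=\{\zeta\in\C^d:|\mathrm{Im}\,\zeta|<b\}.
\]
If $\rho_1(g)\ge b$, then $\hat g$ is holomorphic in $T_b$. We put
\[
\mathcal N(z)=|z|^{p-3}z^2,\qquad\text{so that}\qquad f_{\bar z}=-\lambda\tfrac{p-1}2\,\mathcal N .
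\]
The function $\mathcal N$ is multiplicative, smooth away from $0$, and locally H\"older continuous.

Let $G_\mu$ be the kernel of $(-\Delta+\mu^2)^{-1}$, $\mu>0$. An \emph{evanescent wave of rate $\mu$} is a function $w=G_\mu*g$ with $\rho_p(g)>\mu$ whose pattern $a(\omega)=\hat g(i\mu\omega)$ is not identically zero. The pattern is real analytic on $S^{d-1}$.

\section{Preliminaries on the Helmholtz equation and decay of the harmonics}

\begin{lemma}[Division]\label{div}
Let $w\in L^2$, $(\Delta+E)w=g$ and $\rho_1(g)\ge b>0$. Suppose that one of the following holds:

{\rm(a)} $E>0$;

{\rm(b)} $E\le0$ and $\rho(w)>\sqrt{-E}$;

{\rm(c)} $E=-\mu^2$ with $0<\mu<b$, and $\hat g(i\mu\omega)=0$ for all $\omega\in S^{d-1}$;

{\rm(d)} $E\le-b^2$.

\noindent Then $\hat g=0$ on $\Gamma_E\cap T_b$. Moreover, for $0<\beta<\beta'<b$,
\begin{equation}\label{divest}
\jb E^{1/2}\|e^{\beta|x|}w\|_2\le C(d,\beta,\beta')\|e^{\beta'|x|}g\|_2 .
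\end{equation}
\end{lemma}
\begin{proof}
Every point of $\Gamma_E$ has the form $ke+i\eta e'$, where $e,e'$ are orthonormal, $k,\eta\ge0$ and $k^2-\eta^2=E$. In case (d) the set $\Gamma_E\cap T_b$ is therefore empty. In the other cases we fix $e,e'$. Along the arc $\{k^2-\eta^2=E,\ \eta<b\}$ the function $\hat g$ is real analytic, so it suffices to show that it vanishes near the end where $\eta$ is smallest.

In case (b) this follows from $\hat g=(E-\zeta\cdot\zeta)\hat w$. In case (a) the same identity and $\hat w\in L^2$ force $\hat g=0$ on the real sphere. Hence $\eta\mapsto\hat g(\sqrt{E+\eta^2}\,e+i\eta e')$ vanishes for small imaginary $\eta$, and so for all small $\eta$. In case (c) we argue in the same way with $k\mapsto\hat g(ke+i\sqrt{k^2+\mu^2}\,e')$.

The polynomial $\pi(\zeta)=E-\zeta\cdot\zeta$ has no repeated factor. Thus $\hat g/\pi$ is holomorphic in $T_b$, and it extends $\hat w$. At every point, some Taylor coefficient of $\pi$ has modulus $\gtrsim\jb E^{1/2}$. Fix $\delta=(\beta'-\beta)/4$. By compactness, a polynomial of degree at most two whose largest Taylor coefficient at $\zeta$ has modulus one is bounded below by $c(d,\delta)$ on some circle of radius at most $\delta$, centered at $\zeta$ and lying in a complex line. The maximum principle and the mean value inequality give
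\[
\jb E\,|\hat g(\zeta)/\pi(\zeta)|^2\lesssim\int_{|\zeta'-\zeta|<2\delta}|\hat g(\zeta')|^2\,d\zeta',\qquad|\mathrm{Im}\,\zeta|\le\beta+\delta .
\]
We integrate in $\mathrm{Re}\,\zeta$ and apply the Paley--Wiener theorem. This bounds $\jb E^{1/2}\|e^{\eta\cdot x}w\|_2$ for all $\eta\in\R^d$ with $|\eta|<\beta+\delta$. Finitely many of these weights dominate $e^{\beta|x|}$.
\end{proof}

\begin{lemma}[Carleman estimate]\label{carl}
There are $\tau_0,C$ such that, for $\tau\ge\tau_0$, $E\in\R$ and $\rho(w)=\rho(\Delta w)=\infty$,
\[
\tau\|\jb x^{-3/2}e^{\tau\jb x}w\|_2\le C\|e^{\tau\jb x}(\Delta+E)w\|_2 .
\]
\end{lemma}
\begin{proof}
We may take $w\in C_c^\infty$. Put $\phi=\jb x$ and $v=e^{\tau\phi}w$. The operator $e^{\tau\phi}(\Delta+E)e^{-\tau\phi}$ has symmetric part $\Delta+E+\tau^2|\nabla\phi|^2$ and antisymmetric part $-\tau(2\nabla\phi\cdot\nabla+\Delta\phi)$. Keeping only their commutator, we get
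\[
\|e^{\tau\phi}(\Delta+E)w\|_2^2\ge\int4\tau D^2\phi(\nabla v,\nabla\bar v)+\big(4\tau^3D^2\phi(\nabla\phi,\nabla\phi)-\tau\Delta^2\phi\big)|v|^2 .
\]
Here $D^2\phi\ge\jb x^{-3}$, $D^2\phi(\nabla\phi,\nabla\phi)=|x|^2\jb x^{-5}$ and $|\Delta^2\phi|\lesssim\jb x^{-3}$. The two positive terms control
\[
2\tau^2\int|x|\jb x^{-4}|v||\nabla v|\ge\tau^2\int\mathrm{div}(x\jb x^{-4})|v|^2 .
\]
The last weight is positive near $0$, and away from $0$ the term in $\tau^3$ dominates. So the positive terms control $\tau^2\int\jb x^{-3}|v|^2$, which absorbs the term containing $\Delta^2\phi$.
\end{proof}

\begin{lemma}[The dominant harmonic]\label{dom}
Let $\Sigma$ be a coset of $\frac{2\pi}T\mathbb Z$, and let $v=\sum_{\Sigma}e^{-iEt}v_E\ne0$ satisfy $\rho(v)>0$. Suppose that the functions $g_E=(\Delta+E)v_E$ obey
\begin{equation}\label{lip}
\sum_E\jb E^j|g_E(x)|^2\le Ce^{-2c|x|}\sum_E\jb E^j|v_E(x)|^2,\qquad j=0,1,
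\end{equation}
with $c>0$. Then $\mu=\rho(v)$ is finite, $-\mu^2\in\Sigma$, and $v_{-\mu^2}$ is an evanescent wave of rate $\mu$. Moreover,
\[
\rho_p(v)\ge\mu,\qquad\rho(v-e^{i\mu^2t}v_{-\mu^2})>\mu,\qquad\rho_p(v_E)>\mu\quad\text{for }E\ne-\mu^2 .
\]
\end{lemma}
\begin{proof}
If $\mu=\infty$, we apply Lemma \ref{carl} to each $v_E$, square, and sum. For large $\tau$, \eqref{lip} gives $v=0$. Hence $\mu<\infty$.

Choose $b\in(\mu,\mu+c)$ so that $\Sigma$ does not meet $(-b^2,-\mu^2)$. Each $E\in\Sigma$ other than $-\mu^2$ satisfies (a), (b) or (d) of Lemma \ref{div}. Summing \eqref{divest}, we find that the sum of these harmonics has rate at least $b$. Each of them also has $\rho_p(v_E)\ge b$. It follows that $-\mu^2\in\Sigma$ and $\rho(v_{-\mu^2})=\mu$. By case (c), the pattern of $v_{-\mu^2}$ is not identically zero.

Next we use \eqref{divest} with $b=\mu$, which is allowed for every $E\in\Sigma$. From \eqref{lip} with $j=0$, and then with $j=1$, we obtain
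\[
\sum_E\jb E^2\|e^{\beta|x|}v_E\|_2^2<\infty\qquad\text{for all }\beta<\mu .
\]
Thus $\partial_tv$ and $\Delta v$ have rate at least $\mu$, and $e^{\beta\jb x}v\in L^\infty_tH^1_x$ for $\beta<\mu$. Sobolev embedding gives $\rho_q(v)\ge\mu$ for $q=\max(p,2)$. Finally, \eqref{lip} yields $\rho_p(g_{-\mu^2})\ge\mu+c$.
\end{proof}

\begin{proposition}[Structure of a breather]\label{struct}
Let $u$ be a breather. There are $0<\kappa<\kappa_1$ such that $\kappa=\rho(u)$, and $Q=u_{-\kappa^2}$ and $P=u_{-\kappa_1^2}$ are evanescent waves of rates $\kappa$ and $\kappa_1$. Put
\[
E=\kappa_1^2-2\kappa^2,\qquad b=(p-1)\kappa+\kappa_1,\qquad g=(\Delta+E)u_E .
\]
Then $E>-b^2$, $\hat g=0$ on $\Gamma_E\cap T_b$, and
\begin{equation}\label{source}
g=f_{\bar z}(Q)\bar P+g_1,\qquad\rho_1(g_1)>b .
\end{equation}
\end{proposition}
\begin{proof}
On the disc $|z|\le Ce^{-c|x|}$, the map $z\mapsto V(x)z+f(z)$ vanishes at $0$ and has a Lipschitz constant that decays exponentially in $x$. Such maps act boundedly on $L^2$ and on $H^{1/2}$ of the time circle, as one sees from the difference quotient form of the norm. By gauge invariance, $u$ therefore satisfies \eqref{lip}. Lemma \ref{dom} gives $\kappa$ and $Q$.

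Write $u=e^{i\kappa^2t}(Q+z)$. For $E'\ne-\kappa^2$, the function $(\Delta+E')u_{E'}$ is the coefficient of $e^{-i(E'+\kappa^2)t}$ in $Vz+f(Q+z)-f(Q)$. So \eqref{lip} also holds for $v=e^{i\kappa^2t}z$, which is nonzero because $u$ is a breather. Lemma \ref{dom} gives $\kappa_1=\rho(z)>\kappa$ and $P$. It also gives $\rho_p(z)\ge\kappa_1$ and $\rho_p(u_E)>\kappa_1$.

By Taylor's formula,
\[
g=Vu_E+f_z(Q)u_E+f_{\bar z}(Q)\bar P+O\Big(\int_0^T|z|^p+\mathbf 1_{p>2}|Q|^{p-2}|z|^2\,dt\Big).
\]
H\"older's inequality shows that the third term has $\rho_1\ge b$ and that all the others have $\rho_1>b$. This is \eqref{source}. Since $E>-\kappa^2$ and $\rho(u_E)\ge\kappa$, case (a) or (b) of Lemma \ref{div} applies.
\end{proof}

The next lemma is not needed for the theorems. It shows that the decay assumption in \eqref{per} is mild.

\begin{lemma}\label{auto}
Let $u\in L^2((0,T)\times\R^d)$ be a bounded, uniformly H\"older continuous solution of \eqref{nls} with $u(t+T)=e^{i\alpha}u(t)$. If $e^{i\alpha}\ne1$ and $\sup_t|x||u(t,x)|^{p-1}\to0$ as $|x|\to\infty$, then \eqref{per} holds.
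\end{lemma}
\begin{proof}
Let $\phi=\beta\jb x/(1+\delta\jb x)$ with $0<\beta,\delta\le1$, and put $w=e^\phi u_E$, $G=e^\phi(\Delta+E)u_E$. Then
\[
(\Delta+E)w=G+2\nabla\phi\cdot\nabla w+(\Delta\phi-|\nabla\phi|^2)w .
\]
We pair this equation with $x\cdot\nabla w+\frac d2w$, using a cutoff, and also with $w$. We have $|\nabla\phi|+\jb x|D^2\phi|\lesssim\beta$, and the term $(\nabla\phi\cdot\nabla w)(x\cdot\nabla\bar w)\ge0$ has a favorable sign. After an integration by parts in the term containing $|\nabla\phi|^2$, we obtain
\[
\|\nabla w\|_2^2+|E|\|w\|_2^2\lesssim\|\jb xG\|_2\|w\|_{H^1}+\beta\|w\|_{H^1}^2 .
\]
Since $0\notin\Sigma$, this gives $\|w\|_2\lesssim\|\jb xG\|_2$ for a small fixed $\beta$, uniformly in $E$ and $\delta$. Summing over $E$ yields $\|e^\phi u\|_2\le\frac12\|e^\phi u\|_2+C$. We let $\delta\to0$, and H\"older continuity gives the pointwise bound.
\end{proof}

\section{Far field expansions and test functions}
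For $\mu>0$ let $H_{m,\mu}(S)=\exp(-\partial_S^2/2\mu)S^m$. This is a rescaled Hermite polynomial. It has $m$ simple real zeros, and $(\partial_S-\mu S)H_{m,\mu}=-\mu H_{m+1,\mu}$.

Near an analytic hypersurface $\mathcal Z\subset S^{d-1}$ we use normal coordinates $(s,y)$, where $y\in\mathcal Z$ and $s$ is the signed distance to $\mathcal Z$.

\begin{lemma}[Far field]\label{far}
Let $w$ be an evanescent wave of rate $\mu$ with pattern $a$. Then $\jb x^{-d-1}e^{\mu|x|}w\in L^p$. There are real analytic functions $a_j$ on $S^{d-1}$ such that the sums
\[
w^J=r^{-\frac{d-1}2}e^{-\mu r}\sum_{j<J}a_j(\omega)r^{-j}
\]
satisfy, for every $N$ and all sufficiently large $J$,
\begin{equation}\label{approx}
\|e^{\mu|x|}(w-w^J)\|_{L^p(R/2<|x|<2R)}=O(R^{-N}).
\end{equation}
Suppose that $a=s^mc(s,y)$ near $\omega_0\in\mathcal Z$, with $m\ge0$ and $c(0,\omega_0)\ne0$. Then for $J>m$,
\begin{equation}\label{herm}
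w^J=r^{-\frac{d-1}2}e^{-\mu r}h^m A(h,S,y),\qquad h=r^{-1/2},\quad S=s/h,
\end{equation}
where $A$ is analytic up to $h=0$, and $A(0,S,y)$ is a nonzero multiple of $c(0,y)H_{m,\mu}(S)$. For $|hS|$ small, the derivatives of $A$ grow at most polynomially in $S$.
\end{lemma}
\begin{proof}
The function $\jb x^{-d-1}e^{\mu|x|}G_\mu$ is integrable. By the inequalities of Peetre and Young,
\[
\|\jb x^{-d-1}e^{\mu|x|}G_\mu*g\|_p\lesssim\|\jb x^{d+1}e^{\mu|x|}g\|_p .
\]
This proves the first claim. It also shows that the part of the source in $|x'|>R^{1/4}$ contributes $O(R^{-\infty})$ to \eqref{approx}.

For $|x'|\le R^{1/4}$ and $r\sim R$, the asymptotic series of the Macdonald function and Taylor's formula give
\[
G_\mu(r\omega-x')=r^{-\frac{d-1}2}e^{-\mu r+\mu\omega\cdot x'}\Big(\sum_{j<J}\pi_j(\omega,x')r^{-j}+O(r^{-J}\jb{x'}^{2J})\Big).
\]
The $\pi_j$ are polynomials, and $\pi_0$ is a positive constant. Hence \eqref{approx} holds with $a_j=\int e^{\mu\omega\cdot x'}\pi_j\,g\,dx'$, and $a_0=\pi_0a$. The expansion of the kernel may be differentiated, and the kernel solves the homogeneous equation. This gives
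\[
2\mu j\,a_j=-(\Delta_{S^{d-1}}+c_j)a_{j-1}
\]
with certain constants $c_j$. The operator $\Delta_{S^{d-1}}-\partial_s^2$ lowers the order of vanishing on $\mathcal Z$ by at most one. So for $2j\le m$,
\[
a_j=\frac{\pi_0\,c(0,y)}{j!}\Big(-\frac{\partial_s^2}{2\mu}\Big)^js^m+O(s^{m-2j+1}).
\]
The claims about $A=\sum_{j<J}h^{2j-m}a_j(hS,y)$ follow.
\end{proof}

We now construct the test functions. Let $b>0$, $E>-b^2$, and let $k$ be either square root of $E+b^2$. Let $\beta=b-1/R$, and let $k_R$ be the square root of $E+\beta^2$ with the same sign as $k$. Put $n(\theta)=e_1\sin\theta+e_2\cos\theta$. For $\chi\in C_c^\infty(\R)$, define
\begin{equation}\label{psi}
\psi_R(x)=\sqrt R\int\exp\Big(\beta x\cdot n(\theta)-ik_R\big(x\cdot n'(\theta)+R\theta\big)\Big)\chi(\sqrt R\,\theta)\,d\theta .
\end{equation}
This is a superposition of the exponentials $e^{-i\zeta\cdot x}$ with $\zeta=k_Rn'+i\beta n\in\Gamma_E\cap T_b$.

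We introduce scaled variables by
\[
x=Re_2+\sqrt R\,(X,Y,Z),\qquad Z\in\R^{d-2}.
\]
For small $\varepsilon>0$ let $D_R$ be the region $|(X,Y,Z)|\le3R^\varepsilon$. The symbol $O_*(R^{-1/2})$ stands for a function on $D_R$ whose derivatives of each order $l\geq 0$ in the scaled variables are $O(R^{-1/2+C_l\varepsilon})$, with $C_l$ independent of $\varepsilon$.

\begin{lemma}[Concentration]\label{test}
For every $N$,
\begin{equation}\label{decay}
|\psi_R(x)|+|\nabla\psi_R(x)|\le C_Ne^{\beta|x|}\big(1+|x-Re_2|/\sqrt R\big)^{-N}.
\end{equation}
On $D_R$ we have $\psi_R=e^{b|x|-1}e^{-ikx_1}\big(\Psi+O_*(R^{-1/2})\big)$, where
\[
\Psi(X,Y,Z)=\int e^{ikY\Theta}e^{-\frac b2((X-\Theta)^2+|Z|^2)}\chi(\Theta)\,d\Theta
\]
is a Schwartz function. Moreover,
\begin{equation}\label{pick}
\int e^{-ikXY/2}\Psi(X,Y,Z)\,dY=\frac{2\pi}{|k|}\,\chi(X/2)\,e^{-\frac b2(X^2/4+|Z|^2)} .
\end{equation}
\end{lemma}
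\begin{proof}
Let $\Phi(\theta)$ be the exponent in \eqref{psi}, and let $x_\parallel=x_1e_1+x_2e_2$. Then $\mathrm{Re}\,\Phi\le\beta|x_\parallel|$, and
\[
\Phi'=\beta x\cdot n'+ik_R(x\cdot n-R),\qquad|\Phi'|\sim|x_\parallel-Rn|.
\]
All higher derivatives of $\Phi$ are $O(R+|\Phi'|)$. If $|x_\parallel-Re_2|\gg\sqrt R$, each integration by parts in $\theta$ therefore gains a factor $\sqrt R/|x_\parallel-Re_2|$. The decay in the remaining directions comes from the factor $e^{-\beta(|x|-|x_\parallel|)}$. This proves \eqref{decay}.

With $\theta=\Theta/\sqrt R$, Taylor's formula on $D_R$ gives
\begin{align*}
|x|-x\cdot n&=\tfrac12\big((X-\Theta)^2+|Z|^2\big)+O_*(R^{-1/2}),\\
x\cdot n'+R\theta&=x_1-Y\Theta+O_*(R^{-1/2}).
\end{align*}
Also $k_R=k+O(1/R)$ and $(b-\beta)|x|=1+O_*(R^{-1/2})$. The expansion of $\psi_R$ follows. Formula \eqref{pick} is Fourier inversion.
\end{proof}

The last two lemmas of this section are one-dimensional. We call $\varphi\in L^1_{\rm loc}(\R)$ a \emph{profile} if it is smooth for large $|s|$ and satisfies $|\varphi^{(l)}(s)|\lesssim_l|s|^{p-l}$ there. The Fourier transform of a profile is smooth away from the origin.

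\begin{lemma}\label{osc}
Let $\varphi$ be a profile, $k\ne0$, and let $l>p+2$ be an integer. For $B\in C_c^\infty(-1,1)$ and $0<h<1$,
\[
\int\varphi(s)B(hs)e^{-iks}ds=B(0)\hat\varphi(k)+O(h\|B\|_{C^l}).
\]
\end{lemma}
\begin{proof}
The claim is clear if $\varphi$ has compact support, so we may assume that $\varphi$ is smooth. We integrate by parts $l$ times. The difference between $\partial_s^l(\varphi(s)B(hs))$ and $B(0)\varphi^{(l)}(s)$ is $O(h\jb s^{p-l+1}\|B\|_{C^l})$, and this is integrable.
\end{proof}

\begin{lemma}[Non-vanishing]\label{nonv}
Let $k>0$.

{\rm(i)} Assume that $p$ is not an odd integer. Let $\varphi(s)=\mathcal N(s-z)(s-c)^\nu$, where $z,c\in\C$ and $\nu\in\{0,1\}$. Then $\hat\varphi(k)$ and $\hat\varphi(-k)$ are not both zero.

{\rm(ii)} Let $1<p\le3$, $\gamma>0$ and $\varphi(s)=(s+1/\gamma)^p\mathbf 1_{s>0}$. Then
\[
(\gamma-ik)\hat\varphi(k)-(\gamma+ik)\hat\varphi(-k)\ne0.
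\]
\end{lemma}
\begin{proof}
(i) After a translation, $z=i\tau$ with $\tau$ real. Put $\sigma=(p-1)/2$, so that $\mathcal N(s-z)=(s^2+\tau^2)^{\sigma-1}(s-i\tau)^2$. Moving the contour to the cut $s=\mp it$, $t\ge|\tau|$, we obtain
\[
\hat\varphi(\pm k)=-2\sin(\pi\sigma)\int_{|\tau|}^\infty(\mp it-c)^\nu\,(t^2-\tau^2)^{\sigma-1}(t\pm\tau)^2e^{-kt}\,dt .
\]
For $\tau=0$ this is the usual formula for the transforms of $|s|^{2\sigma}$ and $s|s|^{2\sigma}$. We have $\sin(\pi\sigma)\ne0$, and the last three factors of the integrand form a positive integrable weight. This settles $\nu=0$. If $\nu=1$, then $\hat\varphi(k)=0$ forces $\mathrm{Im}\,c<0$, and $\hat\varphi(-k)=0$ forces $\mathrm{Im}\,c>0$.

(ii) By scaling we may take $\gamma=1$. The expression equals $-2i\,\mathrm{Im}[(1+ik)\hat\varphi(-k)]$, and $\hat\varphi(-k)=i\int_0^\infty(1+it)^pe^{-kt}dt$. One integration by parts gives
\[
\mathrm{Im}[(1+ik)\hat\varphi(-k)]=\int_0^\infty\mathrm{Re}\big[(1+it)^p-p(1+it)^{p-1}\big]e^{-kt}\,dt .
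\]
With $q=p-1\in(0,2]$ and $t=\tan\vartheta$, the real part equals $-(1+t^2)^{p/2}M(\vartheta)$, where
\[
M=q\cos q\vartheta\cos\vartheta+\sin q\vartheta\sin\vartheta,\qquad M'=(1-q^2)\sin q\vartheta\cos\vartheta .
\]
Thus $M$ is monotone on $[0,\pi/2]$, with $M(0)=q>0$ and $M(\pi/2)=\sin(q\pi/2)\ge0$. The integral is therefore negative.
\end{proof}

\section{Proof of the theorems}
\subsection{A nodal hypersurface always radiates}

\begin{proposition}\label{main}
Assume that $p$ is not an odd integer. Let $Q$ and $P$ be evanescent waves of rates $\kappa$ and $\kappa_1$, and suppose that the pattern of $Q$ vanishes on a hypersurface. Let $b=(p-1)\kappa+\kappa_1$ and
\[
g=\mathcal N(Q)\bar P+g_1,\qquad\rho_1(g_1)>b .
\]
Then for every $E>-b^2$, the function $\hat g$ does not vanish identically on $\Gamma_E\cap T_b$.
\end{proposition}
\begin{proof}
Suppose that it does. Then $\int g\psi_R\,dx=0$ for every $\chi$, all large $R$, and both signs of $k$.

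\medskip\noindent{\bf Step 1. The zeros of $Q$.}
Let $\mathcal Z$ be a connected analytic hypersurface on which the pattern of $Q$ vanishes. The two patterns are analytic and nonzero, so they vanish along $\mathcal Z$ to finite orders $m\ge1$ and $m'\ge0$. Choose $\omega_0\in\mathcal Z$ at which both cofactors are nonzero. Rotate the coordinates so that $\omega_0=e_2$ and $e_1$ is the positive normal to $\mathcal Z$ at $\omega_0$.

Let $A$ and $A'$ be the functions that \eqref{herm} associates with $Q$ and $P$. Let $S_1,\dots,S_m$ be the zeros of $H_{m,\kappa}$. Put $\nu_j=1$ if $H_{m',\kappa_1}(S_j)=0$, and $\nu_j=0$ otherwise. The zeros of both polynomials are simple. So near $(0,S_j,\omega_0)$ the holomorphic implicit function theorem gives
\begin{equation}\label{fact}
A=U_j\cdot\big(S-S_j-hz_j(h,y)\big),\qquad A'=U_j'\cdot\big(S-S_j-hz_j'(h,y)\big)^{\nu_j}.
\end{equation}
All functions here are analytic and complex-valued, and $U_j,U_j'$ do not vanish. Define
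\[
\varphi_j(s)=\mathcal N\big(s-z_j(0,\omega_0)\big)\,\big(s-\overline{z_j'(0,\omega_0)}\big)^{\nu_j}.
\]
These profiles do not depend on $J$ once $J$ is large.

Fix $j_0$ for which $\nu=\nu_{j_0}$ is smallest. By Lemma \ref{nonv}(i), we can choose the sign of $k$ so that $\hat\varphi_{j_0}(k)\ne0$. We choose $\chi$ with $\chi(S_{j_0}/2)=1$ and $\chi(S_j/2)=0$ for $j\ne j_0$.

\medskip\noindent{\bf Step 2. Localization.}
By \eqref{decay}, $\int g_1\psi_R=O(R^{-\infty})$. By Lemma \ref{far} and H\"older's inequality, $\jb x^{-p(d+1)}e^{b|x|}\mathcal N(Q)\bar P$ is integrable. Hence, again by \eqref{decay}, we may insert a smooth cutoff to $D_R$ at the cost of $O(R^{-\infty})$.

Given $N$, we may then replace $Q,P$ by $Q^J,P^J$ at the cost of $O(R^{-N})$, if $J$ is large. This follows from \eqref{approx}, H\"older's inequality, and the bound
\[
|\mathcal N(z)-\mathcal N(z')|\lesssim(|z|+|z'|)^{p-1-2\delta}|z-z'|^{2\delta},\qquad 2\delta=\min(1,p-1).
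\]

We now change variables. We use $S=s\sqrt r$, we redefine $Y$ by $r=R+\sqrt R\,Y$, and we redefine $Z=\sqrt R\,(y_3,\dots,y_d)$. The new variables $(S,Y,Z)$ differ from the old $(X,Y,Z)$ by $O_*(R^{-1/2})$. Since $\mathcal Z$ is tangent to $\{\omega_1=0\}$ at $e_2$,
\[
x_1=\sqrt r\,S+q(Z)+O_*(R^{-1/2}),\qquad\sqrt r=\sqrt R+Y/2+O_*(R^{-1/2}),
\]
where $q$ is a real quadratic form. The exponential factors in $Q^J$, $P^J$ and $\psi_R$ cancel. The Jacobian and the powers of $r$ combine to a fixed power of $R$ times $1+O_*(R^{-1/2})$. Taking $N$ large, we conclude that
\begin{equation}\label{small}
\iint I_R(Y,Z)\,dY\,dZ=O(R^{-p-1}),
\end{equation}
where
\[
I_R=\int e^{-ik\sqrt rS}\,\mathcal N(A)\,\overline{A'}\,B_R\,dS,\qquad B_R=e^{-ikq(Z)}\Psi(S,Y,Z)+O_*(R^{-1/2}).
\]
The function $B_R$ is smooth and supported in $|(S,Y,Z)|\le2R^\varepsilon$.

\medskip\noindent{\bf Step 3. The integral in $S$.}
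We take a fixed partition of unity that separates small neighborhoods of the points $S_j$ from the rest of the line. On the rest, $|A|\gtrsim1$, because $A=A(0,S,\omega_0)+O_*(R^{-1/2})$. There the integrand is smooth. A fixed number of integrations by parts bounds this part by $R^{-p-1+C\varepsilon}$.

Near $S_j$ we insert \eqref{fact}, use the multiplicativity of $\mathcal N$, and substitute $S=S_j+hs$. This produces the factor $h^{p+\nu_j}e^{-ik\sqrt rS_j}$ and an integral to which Lemma \ref{osc} applies, uniformly in $(Y,Z)$. The profile in this integral has the parameters $z_j(h,y)$ and $z_j'(h,y)$. Its Fourier transform at $k$ is H\"older continuous of exponent $2\delta$ in these parameters, as one sees by integrating by parts for large $|s|$. Therefore
\[
R^{\frac{p+\nu}2}I_R=\sum_{j:\,\nu_j=\nu}c_j\,\hat\varphi_j(k)\,e^{-ik(\sqrt R+Y/2)S_j}\,e^{-ikq(Z)}\,\Psi(S_j,Y,Z)+O(R^{-\delta+C\varepsilon}),
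\]
where $c_j=\big(\mathcal N(U_j)\overline{U_j'}\big)(0,S_j,\omega_0)\ne0$. Only a fixed number of derivatives has been used, so $C$ is independent of $\varepsilon$.

\medskip\noindent{\bf Step 4. Conclusion.}
We integrate over $|(Y,Z)|\le2R^\varepsilon$, with $\varepsilon$ so small that the error still tends to zero. By \eqref{pick} and the choice of $\chi$, only the term $j_0$ survives:
\[
\lim_{R\to\infty}R^{\frac{p+\nu}2}\Big|\iint I_R\Big|=\frac{2\pi}{|k|}\,|c_{j_0}\hat\varphi_{j_0}(k)|\,e^{-bS_{j_0}^2/8}\,\Big|\int e^{-\frac b2|Z|^2-ikq(Z)}dZ\Big| .
\]
The Gaussian integral is nonzero, and it is absent if $d=2$. Thus the limit is positive, which contradicts \eqref{small}.
\end{proof}

\subsection{Proof of Theorems \ref{th1} and \ref{th3}}

\begin{proof}[Proof of Theorem \ref{th1}]
If the pattern $a$ of a breather vanished on a hypersurface, Propositions \ref{struct} and \ref{main} would contradict each other.

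For (i), we move the hyperplane to $\{x_1=0\}$. Then $Q$ and $a$ are odd in the first variable, so $a$ vanishes on the equator.

For (ii), the first symmetry makes every $u_E$ real, and hence $a$ is real. The second gives $a(O\omega)=-a(\omega)$, so $a$ changes sign. Its zero set is a real analytic set that disconnects the sphere. It therefore has a stratum of codimension one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Lemma \ref{dom}, $Q$ is an evanescent wave of rate $\kappa$. Let $(w,P)\ne0$ solve the system. Put $E=\nu-\kappa^2>0$ and $\kappa_1^2=\kappa^2+\nu$. The coefficients of the system decay exponentially, so $\rho(w)$ and $\rho(P)$ are positive by cases (a) and (d) of Lemma \ref{div}.

Lemma \ref{dom} now applies to $e^{-iEt}w+e^{i\kappa_1^2t}P$. Since $E>0$, the dominant harmonic is $P$. Thus $P$ is an evanescent wave of rate $\kappa_1$, and $\rho_p(w)>\kappa_1$. It follows that $g=(\Delta+E)w$ satisfies \eqref{source}. By Lemma \ref{div}(a), $\hat g=0$ on $\Gamma_E\cap T_b$. This contradicts Proposition \ref{main}.
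\end{proof}

\subsection{Proof of Theorem \ref{th2}}
Suppose that $u$ is a breather on $\Omega$ with the Robin condition.

\medskip\noindent{\bf Step 1. Transfer to the whole space.}
For exponentially decaying $w$ on $\Omega$, put
\[
\mathcal Tw=w+\gamma\int_0^\infty w(x+se_1)\,ds,\qquad
\mathcal T^{-1}v=v-\gamma\int_0^\infty e^{-\gamma s}v(x+se_1)\,ds .
\]
These operators are inverse to each other and commute with $\Delta$. They preserve all the rates $\rho_q$, because $|x+se_1|\ge|x|$ on $\Omega$. Since $\partial_1\mathcal Tw=\partial_1w-\gamma w$, the Robin condition for $w$ is the Neumann condition for $\mathcal Tw$. We extend $\mathcal Tw$ evenly to $\R^d$.

Applying Lemma \ref{div} to $\mathcal Tw$, we see that \eqref{divest} holds on $\Omega$ for such $w$. Lemma \ref{carl} holds with an additional factor $\jb x$ on the right. Indeed, the weight $\jb x^{-3/2}e^{\tau\jb x}$ increases with $x_1$, so $\mathcal T^{-1}$ is bounded for it uniformly in $\tau$, and $\mathcal T$ is estimated by Hardy's inequality. The additional factor is harmless in view of \eqref{lip}.

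The proofs of Lemma \ref{dom} and Proposition \ref{struct} therefore apply on $\Omega$. They give $Q,P,E,b,g$ satisfying \eqref{source}. Now $\mathcal TQ$ and $\mathcal TP$ are even evanescent waves of rates $\kappa$ and $\kappa_1$, and $\widehat{\mathcal Tg}=0$ on $\Gamma_E\cap T_b$.

Let $\tilde x=x-2x_1e_1$, take $k>0$, and define
\[
\psi_R^\gamma(x)=(\partial_1+\gamma)\big[\psi_R(x)-\psi_R(\tilde x)\big].
\]
We have the identity
\[
\int_0^\infty g\,(\partial_1+\gamma)\sin(\zeta_1x_1)\,dx_1=\zeta_1\int_0^\infty\mathcal Tg\,\cos(\zeta_1x_1)\,dx_1 .
\]
Hence $\int_\Omega g\psi_R^\gamma=0$. The function $\psi_R^\gamma$ obeys the bound \eqref{decay}. On $D_R$,
\begin{equation}\label{psig}
\begin{split}
e^{1-b|x|}\psi_R^\gamma={}&(\gamma-ik)e^{-ikx_1}\big(\Psi(X,Y,Z)+O_*(R^{-1/2})\big)\\
&-(\gamma+ik)e^{ikx_1}\big(\Psi(-X,Y,Z)+O_*(R^{-1/2})\big).
\end{split}
\end{equation}

\medskip\noindent{\bf Step 2. The far field near the boundary.}
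Let $\mathcal Z=\{\omega_1=0\}$. The patterns of $\mathcal TQ$ and $\mathcal TP$ vanish along $\mathcal Z$ to even orders $m,m'\ge0$. After a rotation that fixes $e_1$, both cofactors are nonzero at $\omega_0=e_2$.

Put $v=\mathcal TQ$. The approximation $v^J$ is even in $x_1$. Since $\partial_1=\sin s\,\partial_r+r^{-1}\cos s\,\partial_s$, formula \eqref{herm} gives
\[
\partial_1^lv^J=r^{-\frac{d-1}2}e^{-\kappa r}h^{m+l}A_l(h,S,y),\qquad A_l|_{h=0}=(\partial_S-\kappa S)^lA_0|_{h=0}.
\]
In the integral that defines $Q=\mathcal T^{-1}v$, the shifts longer than $R^\varepsilon$ contribute $O(R^{-\infty})$. For the other shifts we use \eqref{approx} and Taylor's formula. Thus on $D_R\cap\Omega$, with the accuracy of \eqref{approx}, we may replace $Q$ by
\[
-\sum_{l=1}^J\gamma^{-l}\partial_1^lv^J=r^{-\frac{d-1}2}e^{-\kappa r}h^{m+1}A,\qquad A=-\frac1\gamma\Big(A_1+\frac h\gamma A_2+O(h^2)\Big).
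\]
At $h=0$ and $y=\omega_0$, the function $A$ is a nonzero multiple of the odd polynomial $H_{m+1,\kappa}$. Moreover, $A_1$ is odd in $S$, and $A_2=\partial_SA_1$ at $h=S=0$. So the zero of $A$ near $S_0=0$ lies at $S=-h/\gamma+O(h^2)$. The same holds for $P$, with $H_{m'+1,\kappa_1}$. In the notation of \eqref{fact},
\[
\nu_0=1,\qquad z_0(0,\omega_0)=z_0'(0,\omega_0)=-1/\gamma .
\]

\medskip\noindent{\bf Step 3. Conclusion.}
We repeat Steps 2--4 of Proposition \ref{main} for the two terms of \eqref{psig}, integrating over $S>0$ only.

At $S_0=0$ the profile is $\varphi(s)=(s+1/\gamma)^p\mathbf 1_{s>0}$. This point contributes
\[
R^{-\frac{p+1}2}\Big(c\,\chi(0)\big[(\gamma-ik)\hat\varphi(k)-(\gamma+ik)\hat\varphi(-k)\big]+o(1)\Big),\qquad c\ne0 .
\]
The bracket is nonzero by Lemma \ref{nonv}(ii). A positive zero $S_j$ of $H_{m+1,\kappa}$ contributes
\[
R^{-\frac{p+\nu_j}2}\Big(\sum_\pm c_j^\pm\,e^{\mp ik\sqrt RS_j}\,\hat\varphi_j(\pm k)\,\chi(\pm S_j/2)+o(1)\Big),\qquad c_j^\pm\ne0 .
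\]
As in \eqref{small}, the sum of all these contributions must be $o(R^{-(p+1)/2})$.

\medskip\noindent{\bf Case 1.} Suppose that $p=3$. Then $\mathcal N$ is a polynomial, so the integrand is smooth at the positive zeros, and they are negligible by integration by parts. Any $\chi$ with $\chi(0)=1$ gives a contradiction.

\medskip\noindent{\bf Case 2.} Suppose that $p<3$ and that $\nu_j=1$ at every positive zero. We take $\chi(0)=1$ and $\chi(\pm S_j/2)=0$ for all $S_j>0$. Only the boundary term survives, and we again have a contradiction.

\medskip\noindent{\bf Case 3.} Suppose that $p<3$ and that $\nu_j=0$ at some positive zero. By Lemma \ref{nonv}(i), $\hat\varphi_j(\pm k)\ne0$ for one choice of sign. We let $\chi$ equal $1$ at the corresponding point $\pm S_j/2$ and vanish outside a small neighborhood of it. Then the sum has exact order $R^{-p/2}$, which is impossible.

Hence $u$ has at most one nonzero harmonic, and Theorem \ref{th2} is proved.\qed

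\end{document}
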